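\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Online colorings of wedges and intervals via a forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keszegh, Lemons and P\'alv\"olgyi proved that $\Theta(\log N/k)$ colors are necessary and sufficient to color $N$ wedges, or $N$ intervals, online so that every point covered at least $k$ times is covered by two different colors. We give a short proof of this theorem, including its explicit bounds. Once each new object avoids the colors of two earlier ones, every monochromatic hyperedge is a path in a rooted forest that does not depend on the coloring. A single First-Fit rule on this forest then replaces both of the original algorithms.
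\end{abstract}

\section{Introduction}\label{intro}

Proper colorings of geometric hypergraphs arise in the study of cover decomposition and of conflict-free colorings. For wedges and intervals two colors suffice to avoid large monochromatic hyperedges at all times, provided that the objects and their order of arrival are known in advance \cite{KP}. Without this knowledge the number of colors has to grow. We first fix the terminology and then state how fast it grows.

\begin{definition}
The \emph{wedge} with \emph{apex} $(x_0,y_0)$ is the set $\{(x,y)\mid x<x_0,\ y<y_0\}$. Given finitely many colored points, the \emph{size} of a wedge is the number of these points in it. The coloring is \emph{$k$-proper} if no wedge of size at least $k$ is monochromatic. Dually, a coloring of a family of wedges, or of open intervals, is \emph{$k$-proper} if every point that lies in at least $k$ members lies in two members of different colors.
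\end{definition}

\begin{definition}
An \emph{online} algorithm receives the objects one at a time and colors each of them irrevocably before seeing the next. It colors a sequence $k$-properly if the coloring is $k$-proper after every step.
\end{definition}

The three coloring problems are related in a standard way, see \cite{KLP}.

\begin{proposition}\label{dual}
Coloring wedges is equivalent to coloring points with respect to wedges, and coloring intervals reduces to it.
\end{proposition}

\begin{proof}
The wedge with apex $p$ contains $z$ if and only if the wedge with apex $-z$ contains $-p$. The interval from $a$ to $b$ contains $x$ if and only if the wedge with apex $(x,-x)$ contains the point $(a,-b)$.\footnote{Unbounded intervals give infinite coordinates. This is harmless, as our algorithm only compares coordinates.}
\end{proof}

The main theorem of Keszegh, Lemons and P\'alv\"olgyi, which answered a question of Tardos, can be stated as follows.

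\begin{theorem}[\cite{KLP}]\label{main}
Let $N,k\ge2$. In each of the three problems, the least number $c$ of colors with which an online algorithm can $k$-properly color every sequence of $N$ objects satisfies
\[
\frac{\log_2N}{k-1}<c\le 4\left\lceil\frac{\log_2N}{k-1}\right\rceil .
\]
The upper bound is achieved without knowing $N$ in advance.
\end{theorem}

In full, their result consists of three explicit bounds for coloring points \cite[Theorems 2, 5 and 8]{KLP}.
\begin{itemize}
\item[(A)] Against $c$ colors, $2^{ck}-1$ points force a monochromatic wedge of size at least $k+1$. (Here one needs $ck\ge2$.)
\item[(B)] With $c\ge4$ colors, $1.22074^{c(k-2)+1}$ points can be colored $k$-properly without knowing $k$. For large $c$ this improves to $1.46557^{c(k-2)+1}$, and to $1.46557^c$ if $k=2$.
\item[(C)] For fixed $k$ there is a $k$-proper algorithm that, for every $c$, uses at most $c$ colors while fewer than $2^{(k-1)\lceil(c-3)/4\rceil+1}-1$ points have arrived.
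\end{itemize}
Theorems \ref{lower}, \ref{fixedc} and \ref{fixedk} below give (A), (B) and (C), the first two in a slightly stronger form. Our proofs use no outside results. We do not treat the separate results of \cite{KLP} on three colors and on quasi-online colorings.

The difficulty lies in (B) and (C), for which we know of no proofs other than the original ones. Those proofs follow the maximal monochromatic wedges, which may overlap and which change over time. They classify the ways in which a new point affects such a wedge, and they transfer weight from destroyed points to new ones. The analysis is carried out twice, for two algorithms. Our observation is that this changing structure can be replaced by one fixed forest: \emph{the parent of a point is the first later point to its south-west}. After that, all of the geometry is in Lemma \ref{path}, and all of the counting is in Lemma \ref{count}, which bounds the size of a subtree.

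Several ingredients are not new. From \cite{KLP} we keep the two points whose colors a new point must avoid (Proposition 4 there), the greedy preferences among colors, the grouping of colors into fours, and the recursion (\ref{rec}). The proof of (A) is their doubling argument, also found by Cardinal, Knauer, Micek and Ueckerdt \cite{CKMU}. We only change its first and last steps, so that it covers wedges and intervals at once. Lemma \ref{count} is modeled on the classical analysis of First-Fit on forests, see \cite{GL,Irani}. A different auxiliary forest was used for quasi-online coloring in \cite{KP}, and colorings of trees in leaf-to-root order were used in \cite{arb} to prove negative results about bottomless rectangles.

\section{Coloring wedges and intervals online}\label{online}

\subsection{Coloring wedges online}

We begin with the negative result. Note that $3\cdot2^{ck-2}\le2^{ck}-1$ if $ck\ge2$.

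\begin{theorem}\label{lower}
If $ck\ge2$, then every online $c$-coloring algorithm can be forced to produce a monochromatic wedge of size at least $k+1$ by at most $3\cdot2^{ck-2}$ points. The same number of intervals can force a point to be covered by at least $k+1$ intervals, all of one color.
\end{theorem}

By Proposition \ref{dual} it is enough to consider intervals.

\begin{definition}
The \emph{color-vector} of a $c$-colored family of intervals is $(u_1,\dots,u_c)$, where $u_i$ is the largest $h\ge0$ such that some point lies in exactly $h$ members, all of color $i$. Its \emph{size} is $u_1+\dots+u_c$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{lower}]
To \emph{cover} a family, we present one interval slightly larger than its convex hull. If this interval gets color $i$, then $u_i$ increases.

We claim that for $n\ge2$, inside any segment not used so far, at most $3\cdot2^{n-2}-1$ intervals force a color-vector of size at least $n$. For $n=2$, take two intersecting intervals, neither containing the other. To pass from $n$ to $n+1$, use the strategy for $n$ in two disjoint subsegments, obtaining color-vectors $u$ and $v$. The color-vector of the union is their coordinatewise maximum, so it has size at least $n+1$ if $u\ne v$. If $u=v$, cover the second family only. Then one coordinate of the maximum increases and none decreases. This proves the claim.

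Now take $n=ck$. Either some coordinate exceeds $k$, or all of them equal $k$ and we finish by covering the whole family.
\end{proof}

We turn to the algorithms. For $d\ge4$ let $\lambda_d>1$ be the solution of
\[
\lambda^{-3}+\lambda^{-4}+\dots+\lambda^{-d}=1 .
\]
These numbers increase with $d$. We have $\lambda_4>1.22074$, since $x^4<x+1$ at $x=1.22074$. We have $\lambda_d>1.46557$ for large $d$, since $\sum_{i\ge3}x^{-i}=1/(x^3-x^2)>1$ at $x=1.46557$.

\begin{theorem}\label{fixedc}
For every $c\ge4$ there is an online $c$-coloring algorithm that, for all $k\ge2$ and $n<\lambda_c^{c(k-1)-2}$, colors the first $n$ points $k$-properly. In particular, this holds for $n\le1.22074^{c(k-1)-2}$ and, if $c$ exceeds an absolute constant, for $n\le1.46557^{c(k-1)}$.
\end{theorem}

The proof needs some notation. Write $p\le q$ if neither coordinate of $p$ exceeds the corresponding coordinate of $q$. In this case every wedge containing $q$ contains $p$. We do not assume general position.

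\begin{definition}
The \emph{parent} of a point $q$ is the first point $p\le q$ that arrives after $q$, if there is one. We then call $q$ a \emph{child} of $p$.

The \emph{guards} of a point $p$ are a lowest one among the earlier points strictly to the left of $p$, and a leftmost one among the earlier points strictly below $p$. Either guard may be missing.
\end{definition}

The parent relation defines a rooted forest. Both the children and the guards of $p$ are known when $p$ arrives.

\begin{lemma}\label{path}
Suppose that no point has the color of one of its guards. If at some time a wedge $W$ is monochromatic and its points are $p_1,\dots,p_m$ in order of arrival, then $p_{i+1}$ is the parent of $p_i$ for every $i<m$.
\end{lemma}

\begin{proof}
If $p_i$ were strictly to the left of $p_{i+1}$, then the first guard of $p_{i+1}$ would be to the left of $p_{i+1}$ and no higher than $p_i$. It would thus lie in $W$, which is impossible. By symmetry $p_i$ is not strictly below $p_{i+1}$ either, so $p_{i+1}\le p_i$. Hence $p_i$ has a parent, which arrives after $p_i$ and no later than $p_{i+1}$. This parent lies in $W$, so it is $p_{i+1}$.
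\end{proof}

The algorithm depends on a \emph{$d$-schedule}, by which we mean a sequence of colors $\chi(1),\chi(2),\dots$ in which any $d$ consecutive terms are distinct. We always assume $d\ge4$.

\begin{definition}[The algorithm]
When $p$ arrives, call a positive integer $j$ \emph{blocked} if $\chi(j)$ is the color of a guard of $p$, or of a child of $p$ of rank at least $j$. The \emph{rank} $r(p)$ is the least positive integer that is not blocked, and $p$ gets the color $\chi(r(p))$.
\end{definition}

The rank exists, since among three consecutive integers larger than all earlier ranks at most two are blocked. By construction a point differs in color from its guards, and it has a larger rank than any child of its own color. So Lemma \ref{path} gives the following.
\begin{equation}\label{distinct}
\text{The points of a monochromatic wedge have distinct ranks.}
\end{equation}

It remains to show that a large rank requires many points. Define a nondecreasing sequence by $a_r=0$ for $r\le0$ and
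\begin{equation}\label{rec}
a_r=1+a_{r-3}+a_{r-4}+\dots+a_{r-d}\qquad\text{for }r\ge1 .
\end{equation}

\begin{lemma}\label{count}
The subtree rooted at a point $p$ of rank $r$ has at least $a_r$ points. In particular, if one of the first $n$ points has rank at least $r$, then $n\ge a_r$.
\end{lemma}

\begin{proof}
We use induction on the arrival time of $p$. The positive integers $j$ among $r-1,\dots,r-d$ were all blocked, and their colors $\chi(j)$ are distinct. So at most two of them were blocked by guards, and the others were blocked by distinct children. A child that blocks $j$ has rank at least $j$, so its subtree has at least $a_j$ points. These subtrees are disjoint. Counting $p$ as well, we get at least $1+a_{r-1}+\dots+a_{r-d}$ points, less at most two of the terms $a_j$. As the two largest such terms are $a_{r-1}$ and $a_{r-2}$, this is at least $a_r$. The second statement follows because the descendants of a point arrive before it.
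\end{proof}

\begin{proof}[Proof of Theorem \ref{fixedc}]
Take $d=c$ and the periodic schedule
\[
1,2,\dots,c,\ 1,2,\dots,c,\ \dots
\]
By (\ref{distinct}), the ranks in a monochromatic wedge are distinct and congruent modulo $c$. If the first $n$ points give such a wedge of size at least $k$, then some rank is at least $c(k-1)+1$, and so $n\ge a_{c(k-1)+1}$ by Lemma \ref{count}.

Thus it suffices to check that $a_r\ge\lambda^{r-3}$ for $r\ge1$, where $\lambda=\lambda_d$. We have
\[
\lambda^{r-3}=\sum_{j=r-d}^{r-3}\lambda^{j-3}.
\]
A term with $j\ge1$ is at most $a_j$ by induction. The terms with $j\le0$ add up to at most $\lambda^{-3}+\dots+\lambda^{-d}=1$. Hence the sum is at most $a_r$, by (\ref{rec}).

For the last assertion, fix $d_0$ with $\lambda_{d_0}>1.46557$. For all large $c$ we have $\lambda_c^{c-2}\ge\lambda_{d_0}^{c-2}>1.46557^c$, and $c(k-1)-2\ge(c-2)(k-1)$ for all $k\ge2$.
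\end{proof}

If $k$ is fixed instead of $c$, only the schedule has to change. The next theorem is (C), because $\lfloor c/4\rfloor=\lceil(c-3)/4\rceil$. (Both (B) and (C) are vacuous for $k=1$.)

\begin{theorem}\label{fixedk}
For every $k\ge2$ there is an online algorithm that colors any sequence of points $k$-properly and, for all $c$ and $n<2^{(k-1)\lfloor c/4\rfloor+1}-1$, uses at most $c$ colors on the first $n$ points.
\end{theorem}

\begin{proof}
Take the $4$-schedule that consists of $k-1$ copies of $1,2,3,4$, followed by $k-1$ copies of $5,6,7,8$, and so on. Each color occurs only $k-1$ times in it, so the coloring is $k$-proper by (\ref{distinct}).

For $d=4$ we have $a_1=1$ and $a_r\ge1+2a_{r-4}$ for $r\ge1$, whence $a_{4m+1}\ge2^{m+1}-1$. Let $m=(k-1)\lfloor c/4\rfloor$. The first $4m$ terms of the schedule are at most $c$, so a larger color requires a rank of at least $4m+1$. By Lemma \ref{count} this takes at least $2^{m+1}-1$ points.
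\end{proof}

The running time stated in \cite{KLP} is also retained.

\begin{proposition}
The algorithms of Theorems \ref{fixedc} and \ref{fixedk} color the first $n$ points in $O(n\log n)$ time.
\end{proposition}

\begin{proof}
Keep the points in a balanced search tree ordered by $x$, storing a lowest point of each subtree. This gives the first guard in $O(\log n)$ time, and the second is found symmetrically. Keep the points that have no parent yet in a similar tree storing highest points. To list the children of $p=(x_p,y_p)$, repeatedly remove a highest point with $x\ge x_p$, as long as it has $y\ge y_p$. Every point is removed at most once. Finally, all ranks and colors are $O(\log n)$, since $a_r\ge\lambda_4^{r-3}$ and $\chi(r)\le r$. After tabulating the largest rank of a child in each color, we find $r(p)$ by trying $1,2,\dots$ in turn, each in constant time.
\end{proof}

\subsection{Coloring intervals online}

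Intervals need no separate argument, because the lower bound was proved for intervals and the upper bounds were proved for points.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dual}, Theorems \ref{lower}, \ref{fixedc} and \ref{fixedk} apply to all three problems. Theorem \ref{fixedk} shows that $4\lceil(\log_2N)/(k-1)\rceil$ colors suffice for fewer than $2N-1$ objects, and so for $N$ objects. Conversely, suppose that $c$ colors suffice for $N\ge2$ objects. Two intersecting intervals rule out $c=1$, $k=2$, so $c(k-1)\ge2$. Theorem \ref{lower}, with $k-1$ in place of $k$, now gives $N<3\cdot2^{c(k-1)-2}<2^{c(k-1)}$.
\end{proof}

We remark that the bounds on the number of colors remain valid if the algorithm is shown only the current hypergraph, without coordinates. Both for points and for intervals, $p\le q$ holds exactly when every hyperedge containing $q$ contains $p$, so the forest can be read off the hypergraph. The only property of the guards of a new vertex $p$ that we used is that they are at most two earlier vertices, and that every hyperedge containing $p$ and an earlier $q$ with $p\not\le q$ contains one of them. Such vertices exist by the proof of Lemma \ref{path}, and they can be found by exhaustive search.

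\end{document}
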